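\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\bits}{\{0,1\}}
\newcommand{\lb}{\ensuremath{\mathrm{IPS}_{\mathrm{LIN}'}}}
\newcommand{\ACp}{\ensuremath{\mathsf{AC}^0[p]}}
\newcommand{\vx}{\overline{x}}
\newcommand{\vy}{\overline{y}}
\newcommand{\vz}{\overline{z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\relrk}{relrk}
\DeclareMathOperator{\dom}{dom}

\title{Hard CNF Instances for Low-Depth Multilinear Algebraic Proofs}
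\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that an explicit family of CNF formulas requires super-polynomial size in the
constant-depth multilinear Ideal Proof System (IPS), over every field. Here a refutation is a
Nullstellensatz identity in which the coefficients of the clauses are multilinear polynomials,
computed by arbitrary constant-depth circuits.

Govindasamy, Hakoniemi and Tzameret (FOCS'22) proved a lower bound in this system for a
non-Boolean subset-sum equation in characteristic zero, and asked for CNF instances and for
finite fields. Later extensions of their theorem also concern single non-Boolean equations. The
CNF lower bounds of Hakoniemi, Limaye and Tzameret (2026) hold for read-once oblivious branching
programs and leave the constant-depth case open.

Our argument shows that the coefficients of any refutation assemble into a matrix of almost full
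rank, a variant of Razborov's disjointness matrix. The relative rank method of Limaye, Srinivasan
and Tavenas (FOCS'21) then rules out small circuits for them. The argument also gives the
subset-sum theorem for a simpler instance. Our formulas have polynomial-size resolution
refutations, and polynomial-size constant-depth IPS refutations of individual degree two, so we
obtain separations from both of these systems.
\end{abstract}

%=====================================================================
\section{Introduction}
%=====================================================================

Proof complexity asks how long a certificate of unsatisfiability must be in a given proof system.
Its standard inputs are formulas in conjunctive normal form (CNF). Every propositional proof
system can take a CNF as input, so lower bounds for CNFs allow different systems to be compared.
For algebraic proof systems that write polynomials as circuits, however, most known lower bounds
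concern equations that do not come from propositional logic. This paper gives CNF lower bounds
for the constant-depth system studied by Govindasamy, Hakoniemi and Tzameret~\cite{GHT22}.

\subsection{Algebraic Proof Systems}

A Nullstellensatz refutation~\cite{BIKPP96} certifies that polynomials $f_1,\dots,f_m$ have no
common root in $\bits^n$ by exhibiting an identity
\begin{equation}\label{eq:NS}
\sum_i g_i(\vx)\, f_i(\vx)+\sum_j h_j(\vx)\,(x_j^2-x_j)=1 .
\end{equation}
The Ideal Proof System (IPS) of Grochow and Pitassi~\cite{GP18} measures such certificates by
algebraic circuit size. It is strong even at constant depth: over $\F_p$ it simulates
\ACp-Frege~\cite{GP18}, for which super-polynomial lower bounds are a long-standing open problem.

Lower bounds have therefore been sought for fragments of IPS. In constant-depth
\emph{multilinear} \lb~\cite{FSTW21,GHT22}, the $g_i$ and $h_j$ in~\eqref{eq:NS} are computed by
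constant-depth circuits, and each $g_i$ is a multilinear polynomial. The gates inside these
circuits need not compute multilinear polynomials.

\subsection{State of the Art in Algebraic Proof-Size Lower Bounds}

Forbes, Shpilka, Tzameret and Wigderson~\cite{FSTW21} introduced the functional method, which
bounds the complexity of the coefficients $g_i$ using only their values on the Boolean cube.
Limaye, Srinivasan and Tavenas~\cite{LST21} proved super-polynomial lower bounds for
constant-depth algebraic circuits. The main theorem of~\cite{GHT22} combines the two. It states
that in characteristic zero, multilinear \lb\ refutations of product-depth
$\Delta\le\frac14\log\log\log n$ of
\begin{equation}\label{eq:GHT}
\sum_{i,j,k,\ell\in[n]}z_{ijk\ell}\,x_ix_jx_kx_\ell-\beta=0,\qquad \beta\notin\{0,\dots,n^4\},
\end{equation}
have size $n^{(\log n)^{\exp(-O(\Delta))}}$. The other results closest to ours are the following.

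\begin{enumerate}
\item[(i)] Hakoniemi, Limaye and Tzameret~\cite{HLT24} extend this theorem to refutations of
individual degree $O(\log\log n)$. They also show that the functional method cannot handle
Boolean instances in proof systems that can efficiently derive the conjunction of their axioms.

\item[(ii)] Elbaz, Govindasamy, Lu and Tzameret~\cite{EGLT25} prove a constant-depth multilinear
lower bound in every characteristic $p\ge5$. Behera, Limaye, Ramanathan and
Srinivasan~\cite{BLRS25} prove one in every positive characteristic, over fields of
super-polynomial size. In both cases the instance is a single non-Boolean equation. Neither
result covers $\F_2$ or $\F_3$.

\item[(iii)] Andrews and Forbes~\cite{AF22} and Behera, Hansen, Limaye and
Srinivasan~\cite{BHLS26} prove constant-depth lower bounds with no restriction on individual
degree. Their instances contain an axiom that is itself hard at the depth in question, which a
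clause never is.

\item[(iv)] Hakoniemi, Limaye and Tzameret~\cite{HLT26} give CNFs that are hard for IPS over
read-once oblivious algebraic branching programs (roABPs). They leave open the problem of finding
hard CNFs for the constant-depth systems of~\cite{GHT22,HLT24,EGLT25}.
\end{enumerate}

\subsection{Our Results}

We solve the problem in (iv) for the multilinear system of~\cite{GHT22,EGLT25}. Let
$F_1=F_2=1$, $F_3=2,\dots$ be the Fibonacci numbers, and put
\[
\mu_\Delta:=\frac1{F_{2\Delta+2}-1},\qquad\text{so that}\quad
\mu_1=\tfrac12,\quad\mu_2=\tfrac17,\quad\mu_3=\tfrac1{20},\quad\dots
\]

\begin{theorem}[Informal; see Theorem~\ref{thm:main}]\label{thm:intro-main}
There are explicit unsatisfiable CNFs $\Phi_n$, with $n^{1+o(1)}$ variables and at most
$n^{2+o(1)}$ clauses, such that the following holds over every field. For every constant
$\Delta$, a refutation of $\Phi_n$ of the form~\eqref{eq:NS}, with multilinear $g_i$ and
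product-depth $\Delta$, has size
\[
n^{\Omega\left((\log n/\log\log n)^{\mu_\Delta}\right)} .
\]
The size remains super-polynomial if the refutation may also use products of up to
$o(\log n/\log\log n)$ clauses.
\end{theorem}

The formulas express a simple fact. Two binary strings are cut into the same segments. One group
of clauses says that the strings differ on every segment. Another says that there is no way to
pick one position in each segment so that the strings differ at all the picked positions. The
strings are encoded in unary, piece by piece, using pieces of two different lengths.

The same argument gives the theorem of~\cite{GHT22} for a polynomial of degree three instead of
five.

\begin{theorem}[Informal; see Theorem~\ref{thm:ss}]\label{thm:intro-ss}
In characteristic zero and for $\Delta\le\frac12\log\log\log n$, multilinear \lb\ refutations of
product-depth $\Delta$ of $\sum_{i<j}z_{ij}x_ix_j-\beta=0$, and of~\eqref{eq:GHT}, have size
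$n^{\Omega((\log n)^{\mu_\Delta})}$.
\end{theorem}

Finally, multilinearity is exactly what makes $\Phi_n$ hard.

\begin{theorem}[Informal; see Theorem~\ref{thm:upper}]\label{thm:intro-upper}
The formulas $\Phi_n$ have polynomial-size resolution refutations. Over every field they also
have polynomial-size refutations~\eqref{eq:NS} of product-depth $2$ in which the $g_i$ have
individual degree at most $2$.
\end{theorem}

\paragraph{Significance of the Results and Context.}
The first two open problems in~\cite{GHT22} ask for CNF instances and for finite fields.
Theorem~\ref{thm:intro-main} answers both at once for multilinear refutations of the
form~\eqref{eq:NS}. To our knowledge it is the first CNF lower bound for this system. One family
of formulas works for all constant depths and all fields, including $\F_2$. Together with
Theorem~\ref{thm:intro-upper}, it shows that the system does not polynomially simulate
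resolution, and that individual degree two is super-polynomially stronger than individual degree
one on CNFs.

Theorem~\ref{thm:intro-ss} is included to show that the method contains the original theorem. The
proof in~\cite{GHT22} gives the exponent $\Omega((\log n)^{1/(4^\Delta-1)}/\Delta)$. The better
Fibonacci exponent comes from Bhargav, Dutta and Saxena~\cite{BDS22}, whose parameters were
already used for IPS in~\cite{EGLT25}.

We do not remove the multilinearity requirement. Our lower bound is thus incomparable with (i)
and (iii), and it does not imply \ACp-Frege lower bounds. Also, when there are several axioms,
some limit on products of axioms is needed for multilinearity to be a restriction at all; see
Remark~\ref{rem:degree}.

\subsection{Proof Technique}

A single axiom $f$ forces its coefficient to equal $1/f$ on the cube. A CNF determines no
individual coefficient, so we bound the coefficients collectively. We evaluate the refutation at
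the points that encode pairs of strings $(a,b)$, and regard each polynomial as a matrix indexed
by $a$ and $b$. Let $A$ be the $0$-$1$ matrix of pairs that differ on every segment. Each clause
of the second group is falsified on a combinatorial rectangle of ones of $A$, and the refutation
writes $A$ as a sum of its coefficients restricted to these rectangles. There are few such
clauses, so some coefficient has rank close to that of $A$.

Comparing the rank of a matrix with the size of a rectangle cover is Razborov's
method~\cite{Raz90}, and $A$ is a submatrix of the disjointness matrix that he used. The method
was developed for span programs by G\'al~\cite{Gal01} and by Pitassi and Robere~\cite{PR18}. As
reported in~\cite{HLT26}, Sokolov observed that it gives CNF lower bounds for IPS over roABPs. In
that setting any super-polynomial rank suffices. Constant-depth circuits of polynomial size, in
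contrast, can have super-polynomial rank, and are only known to fall slightly short of full rank
for suitably lopsided partitions of the variables. We therefore need a CNF that forces
\emph{almost full} rank for such a partition. Our main step is to construct one, by placing
Razborov's matrix on the overlapping intervals introduced in~\cite{GHT22}.

The matching rank upper bound is the relative rank argument of~\cite{LST21}, with block sizes
chosen as in~\cite{BDS22}. It works over every field, as Forbes~\cite{For24} showed using the
Binet--Minc identity. We give a full proof, in which that identity appears as the additivity of
cumulants. We track the loss in rank per block, which avoids a factor $1/\Delta$ in the exponent.

%=====================================================================
\section{Preliminaries}
%=====================================================================

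\subsection{Polynomials and Algebraic Circuits}

Throughout, $\F$ is a field and logarithms are to base $2$. We write $\|\gamma\|$ for the
distance from a real number $\gamma$ to the nearest integer. A polynomial has \emph{individual
degree} at most $r$ if it has degree at most $r$ in each variable. It is \emph{multilinear} if
this holds with $r=1$.

An algebraic circuit $C$ is a directed acyclic graph whose inputs are labelled by variables or
scalars. Its other gates have unbounded fan-in and compute linear combinations or products. We
write $\widehat C$ for the output polynomial. The \emph{size} of $C$ is its number of nodes, and
its \emph{product-depth} is the largest number of product gates on a path. Substituting scalars
for variables increases neither.

\subsection{Strong Algebraic Proof Systems}

A clause $D$ is translated into the polynomial
\[
f_D:=\prod_{x\in D}(1-x)\prod_{\neg x\in D}x ,
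\]
which on Boolean points is $1$ if $D$ is falsified and $0$ otherwise. A CNF is identified with
the polynomials of its clauses. Each of these has a depth-two circuit of linear size.

\begin{definition}[IPS~\cite{GP18,FSTW21}]\label{def:IPS}
An \emph{IPS refutation} of $f_1,\dots,f_m\in\F[x_1,\dots,x_n]$ is a circuit $C(\vx,\vy,\vz)$
satisfying the polynomial identities
\[
\widehat C(\vx,\overline0,\overline0)=0,\qquad
\widehat C(\vx,f_1,\dots,f_m,x_1^2-x_1,\dots,x_n^2-x_n)=1 .
\]
The variables $\vy,\vz$ are called \emph{placeholders}. The refutation is \emph{multilinear} if
$\widehat C(\vx,\vy,\overline0)$ has degree at most $1$ in each $x_j$. Its \emph{axiom-degree} is
the total degree of $\widehat C(\vx,\vy,\overline0)$ in $\vy$.
\end{definition}

Nothing is required of the way $C$ depends on $\vz$. An identity~\eqref{eq:NS} with multilinear
$g_i$ is a multilinear refutation of axiom-degree $1$. For a single axiom, the multilinear \lb\
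refutations of~\cite{GHT22} are exactly the multilinear refutations of axiom-degree $1$.

\begin{remark}\label{rem:degree}
The formal definition in~\cite{GHT22} bounds the degree in each $y_i$ separately. With several
axioms this permits arbitrarily long products of distinct axioms, and on CNFs multilinearity then
ceases to be a restriction. To see this, take any constant-depth refutation~\eqref{eq:NS} of a
CNF, multilinear or not, and multiply it by $P:=\prod_i(1-f_i)$. Each $Pf_i$ is a multiple of
$f_i-f_i^2$. If $f_i=\ell_1\cdots\ell_r$, where each $\ell_j$ has the form $x$ or $1-x$, then
\[
f_i-f_i^2=\sum_j \ell_1^2\cdots\ell_{j-1}^2\,(\ell_j-\ell_j^2)\,\ell_{j+1}\cdots\ell_r ,
\]
and each $\ell_j-\ell_j^2$ is the negative of a Boolean axiom. Hence $P=\sum_jh'_j\,(x_j^2-x_j)$
with the $h_j'$ of constant depth and polynomially related size. Now
$1-\prod_i(1-y_i)+\sum_jh_j'z_j$ is a multilinear refutation. For this reason we keep track of
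the axiom-degree.
\end{remark}

\subsection{Set-Multilinear Monomials over a Word}

We use words, in the sense of~\cite{LST21}, that have two distinct letters and sum to zero. Such
a \emph{word} is given by a triple $w=(p,q,h)$ of positive integers with $q/3\le p\le q/2$. It
has $p$ letters $u$ and $q-p$ letters $-v$, where
\[
u:=h(q-p),\qquad v:=hp .
\]
Note that $v\le u\le2v$ and $u\le hq$.

Put $H:=hp(q-p)$. Let $\cI$ be the partition of $[H]$ into $p$ intervals of length $u$, and let
$\cJ$ be its partition into $q-p$ intervals of length $v$. Each $I\in\cI$ carries a
\emph{positive block} of variables $x^+_{I,\sigma}$, for $\sigma\in\bits^I$. Each $J\in\cJ$
carries a \emph{negative block} of variables $x^-_{J,\tau}$, for $\tau\in\bits^J$. Let $\cB$ be
the set of all $q$ blocks.

For $S\subseteq\cB$, a monomial is \emph{set-multilinear over $S$} if it is a product of exactly
one variable from each block in $S$. We write $f_S$ for the part of a polynomial $f$ that
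consists of such monomials. In particular $f_\emptyset$ is the constant term.

For $a,b\in\bits^H$, the \emph{unary point} $e(a,b)$ assigns $1$ to the variables $x^+_{I,a|_I}$
and $x^-_{J,b|_J}$, for all $I$ and $J$, and assigns $0$ to all other variables. The
\emph{evaluation matrix} of $f$ is the $2^H\times2^H$ matrix
\[
E_w(f)[a,b]:=f(e(a,b)).
\]

\subsection{Relative Rank}

Let $S\subseteq\cB$ have positive blocks $S^+$ and negative blocks $S^-$. Let $M_S(f)$ be the
matrix of coefficients of $f_S$, with rows indexed by the set-multilinear monomials over $S^+$
and columns by those over $S^-$. It has $2^{u|S^+|}$ rows and $2^{v|S^-|}$ columns.
Following~\cite{LST21}, put
\[
\ell(S):=u|S^+|+v|S^-|,\qquad \relrk_S(f):=\rank M_S(f)\,/\,2^{\ell(S)/2}.
\]

\begin{lemma}\label{lem:relrk}
For all polynomials $f,g$ and scalars $c,c'$:
\begin{enumerate}
\item[(a)] $\relrk_S(cf+c'g)\le\relrk_S(f)+\relrk_S(g)$;
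\item[(b)] $\relrk_{S\cup T}(f_S\,g_T)=\relrk_S(f)\relrk_T(g)$ if $S\cap T=\emptyset$;
\item[(c)] $\relrk_S(f)\le2^{-hq\|mp/q\|/2}\le 1$, where $m=|S|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is the subadditivity of rank. Part (b) holds because
$M_{S\cup T}(f_Sg_T)=M_S(f)\otimes M_T(g)$. For (c), the rank is at most the smaller of the two
dimensions, so $\relrk_S(f)\le 2^{-|\delta|/2}$ for $\delta=u|S^+|-v|S^-|=hq\,(|S^+|-mp/q)$.
\end{proof}

%=====================================================================
\section{The Lower Bound}
%=====================================================================

The formulas $\Phi_n$, for $n\ge2^8$, are defined in Section~\ref{sec:cnf}. They have
$O(n\log^3n)$ variables and $O(n^2\log^4n)$ clauses, and can be constructed in time polynomial
in~$n$.

\begin{theorem}[Main]\label{thm:main}
Let $\F$ be any field, let $n\ge2^8$ and $\Delta,t\ge1$ be integers, and suppose that
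\[
L:=\Big(\frac{\log n}{t\log\log n}\Big)^{\mu_\Delta}\ge1000 .
\]
Then every multilinear IPS refutation of $\Phi_n$ over $\F$, of product-depth at most $\Delta$
and axiom-degree at most $t$, has size at least $n^{L/2000}$.
\end{theorem}

For constant $\Delta$, the bound is super-polynomial whenever $t=o(\log n/\log\log n)$.

\begin{theorem}\label{thm:ss}
Let $\F$ have characteristic zero, let $n$ be sufficiently large, and let
$1\le\Delta\le\frac12\log\log\log n$. Let $f$ be either $\sum_{1\le i<j\le n}z_{ij}x_ix_j-\beta$
with $\beta\notin\{0,\dots,\binom n2\}$, or the polynomial in~\eqref{eq:GHT}. Then every
multilinear \lb\ refutation of $f$ of product-depth at most $\Delta$ has size
$n^{\Omega((\log n)^{\mu_\Delta})}$. The implied constant is absolute.
\end{theorem}

We first extract from a refutation of a CNF the only information that we shall use.

\begin{lemma}\label{lem:functional}
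Let $C$ be a multilinear refutation of a CNF $\Phi$, of size $s$, product-depth at most $\Delta$
and axiom-degree at most $t$. Let $\Omega$ be a set of $W\ge1$ clauses of $\Phi$. Then there is a
polynomial
\begin{equation}\label{eq:G}
G=\sum_{i=1}^M\pm\, g_i\prod_{D\in T_i}f_D,\qquad M\le(2W)^t,
\end{equation}
with the following properties. Each $T_i$ is a nonempty subset of $\Omega$. Each $g_i$ is
multilinear and has a circuit of size at most $s$ and product-depth at most $\Delta$. Finally,
$G=1$ at every Boolean point that satisfies all clauses outside $\Omega$.
\end{lemma}

\begin{proof}
Obtain $P(\vx,(y_D)_{D\in\Omega})$ from $\widehat C$ by setting all other placeholders to $0$.
For $U\subseteq\Omega$, let $P_U(\vx)$ be the result of setting $y_D=1$ for $D\in U$ and $y_D=0$
otherwise. Each $P_U$ is multilinear and is computed by a restriction of $C$. Moreover
$P_\emptyset=0$.

Reducing $P$ modulo the polynomials $y_D^2-y_D$ does not increase its degree in $\vy$. So, by
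M\"obius inversion, for all Boolean values of the $y_D$ we have
\[
P=\sum_{\substack{T\subseteq\Omega\\1\le|T|\le t}}\ \sum_{U\subseteq T}
(-1)^{|T\setminus U|}\,P_U(\vx)\prod_{D\in T}y_D .
\]
There are at most $W^t$ sets $T$, and each has at most $2^t$ subsets. Let $G$ be the right-hand
side with $f_D$ in place of $y_D$. Consider a Boolean point that satisfies the clauses outside
$\Omega$. There the $f_D$ take Boolean values, and every axiom whose placeholder was set to $0$
vanishes. Hence $G=1$ at that point, by the second identity in Definition~\ref{def:IPS}.
\end{proof}

\subsection{A CNF Based on a Word $w$}\label{sec:cnf}

Fix a word $w=(p,q,h)$. A \emph{segment} is a nonempty set $K=I\cap J$ with $I\in\cI$ and
$J\in\cJ$. The set $\cK$ of segments is a partition of $[H]$. Every segment starts where an
interval of $\cI$ or $\cJ$ starts, so $|\cK|\le q$.

A \emph{witness} is a partial function $\omega$ from $[H]$ to $\bits$ whose domain contains
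exactly one position of each segment. There are at most $(2v)^q$ witnesses. For any partial
function $\omega$ from $[H]$ to $\bits$, let $D_\omega$ be the disjunction of
\begin{itemize}
\item all $x^+_{I,\sigma}$ such that $\sigma_i\ne\omega(i)$ for some $i\in I\cap\dom\omega$, and
\item all $x^-_{J,\tau}$ such that $\tau_i=\omega(i)$ for some $i\in J\cap\dom\omega$.
\end{itemize}

\begin{definition}
The CNF $\Phi_w$ consists of the following clauses.
\begin{enumerate}
\item \emph{Block clauses:} $\neg x\vee\neg x'$, for any two distinct variables of the same block.
\item \emph{Conflict clauses:} $\neg x^+_{I,\sigma}\vee\neg x^-_{J,\tau}$, whenever
$I\cap J\ne\emptyset$ and $\sigma|_{I\cap J}=\tau|_{I\cap J}$.
\item \emph{Witness clauses:} $D_\omega$, for every witness $\omega$.
\end{enumerate}
Block clauses and conflict clauses together are called the \emph{short clauses}.
\end{definition}

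\begin{lemma}\label{lem:unsat}
The formula $\Phi_w$ is unsatisfiable.
\end{lemma}

\begin{proof}
Take an assignment that satisfies the short clauses. Each block then has at most one true
variable. For each segment $K=I\cap J$ we choose a position $i\in K$ and a bit $\omega(i)$ such
that
\[
x^+_{I,\sigma}\text{ is true}\ \Rightarrow\ \sigma_i=\omega(i),\qquad\qquad
x^-_{J,\tau}\text{ is true}\ \Rightarrow\ \tau_i\ne\omega(i).
\]
If both blocks have a true variable, the conflict clauses give $i\in K$ with $\sigma_i\ne\tau_i$,
and we put $\omega(i)=\sigma_i$. Otherwise at most one of the two conditions applies, and it can
be met at any $i\in K$. No true variable occurs in $D_\omega$, so this clause is falsified.
\end{proof}

The following two facts about unary points are immediate from the definitions.
\begin{itemize}
\item[(U1)] The point $e(a,b)$ satisfies all block clauses. For each segment $K$ with
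$a|_K=b|_K$ it falsifies exactly one conflict clause, and it falsifies no other conflict clause.
\item[(U2)] The point $e(a,b)$ falsifies $D_\omega$ if and only if $a_i=\omega(i)$ and
$b_i\ne\omega(i)$ for all $i\in\dom\omega$.
\end{itemize}

The best word depends on $\Delta$ and $t$, so $\Phi_n$ offers a choice of words. Put
$k:=\lfloor\log n\rfloor$. Let $\cW_n$ be the set of all words $(p,q,\lfloor k/q\rfloor)$ with
$q\le k/\log(2k)$. Take the formulas $\Phi_w$, for $w\in\cW_n$, on disjoint sets of variables,
together with new \emph{selector} variables $\xi_w$. Define
\[
\Phi_n:=\Big(\bigvee_{w\in\cW_n}\xi_w\Big)\ \wedge\
\bigwedge_{w\in\cW_n}\ \bigwedge_{D\in\Phi_w}(\neg\xi_w\vee D).
\]
This formula is unsatisfiable by Lemma~\ref{lem:unsat}. For $w\in\cW_n$ we have $v\le u\le k$.
Thus $\Phi_w$ has at most $kn$ variables, at most $(kn)^2$ short clauses, and at most
$(2k)^q\le n$ witness clauses. Since $|\cW_n|\le k^2$, the size of $\Phi_n$ is as claimed.

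\subsection{Rank Lower Bound Lemma}

For a function $\phi:\bits^{\cK}\to\F$, define the $2^H\times2^H$ matrix
\[
A_\phi[a,b]:=\phi\big((\mathbf 1[a|_K=b|_K])_{K\in\cK}\big).
\]
The \emph{top coefficient} of $\phi$ is the coefficient of $\prod_{K\in\cK}\theta_K$ in the
multilinear polynomial $\sum_{T\subseteq\cK}c_T\prod_{K\in T}\theta_K$ that represents $\phi$.

\begin{lemma}\label{lem:rank-lower}
If the top coefficient of $\phi$ is nonzero, then $\rank A_\phi\ge2^{H-q}$.
\end{lemma}

\begin{proof}
Identify $\F^{\bits^H}$ with $\bigotimes_{K\in\cK}\F^{\bits^K}$. Then
$A_\phi=\sum_Tc_T\bigotimes_KN_{K,T}$, where $N_{K,T}$ is the identity matrix if $K\in T$ and the
all-ones matrix otherwise. Let $U_K\subseteq\F^{\bits^K}$ be the space of vectors whose
coordinates sum to zero. It has dimension $2^{|K|}-1\ge2^{|K|-1}$, and the all-ones matrix
annihilates it. Hence $A_\phi$ acts on $\bigotimes_KU_K$ as multiplication by $c_\cK\ne0$. This
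space has dimension at least $2^{H-|\cK|}\ge2^{H-q}$.
\end{proof}

\subsection{Rank Upper Bound for Constant-Depth Circuits}

This section proves the following form of the bound of~\cite{LST21,BDS22,For24}.

\begin{lemma}\label{lem:rank-upper}
For all integers $\Delta,\lambda\ge1$ there are positive integers $p,q$, with
$q/3\le p\le q/2$ and $q\le2(4\lambda)^{1/\mu_\Delta}$, such that the following holds over every
field. Let $w=(p,q,h)$, and assume that
\begin{equation}\label{eq:hyp}
\lambda h\ge16\log q\qquad\text{and}\qquad\log s\le\lambda hq/32 .
\end{equation}
If a multilinear polynomial $g$ has a circuit of size at most $s$ and product-depth at most
$\Delta$, then
\[
\rank E_w(g)\le2^{\,H+q-\lambda hq/8}.
\]
\end{lemma}

\paragraph{Choosing the word.}
Put $(p_0,q_0)=(0,1)$ and $(p_1,q_1)=(1,2)$, and for $j\ge1$ put
\[
p_{j+1}=\lambda q_{j-1}p_j+p_{j-1},\qquad q_{j+1}=\lambda q_{j-1}q_j+q_{j-1}.
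\]
Let $(p,q):=(p_{2\Delta+1},q_{2\Delta+1})$ and $\gamma:=p/q$. The $q_j$ are increasing, they
satisfy $q_{j+1}\ge3q_{j-1}$, and $q\ge q_2>2\lambda$. Since $q_{j+1}\le2\lambda q_{j-1}q_j$,
induction gives $q_j\le2(4\lambda)^{F_{j+1}-1}$. In particular $q\le2(4\lambda)^{1/\mu_\Delta}$.

Induction also gives $p_{j+1}q_j-p_jq_{j+1}=(-1)^j$. So $p_j$ and $q_j$ are coprime, and for
$0\le j\le2\Delta$,
\[
\gamma-\frac{p_j}{q_j}=\sum_{i=j}^{2\Delta}\frac{(-1)^i}{q_iq_{i+1}} .
\]
In absolute value, each term of this alternating sum is at most a third of the previous one.
Hence
\begin{equation}\label{eq:approx}
\frac1{2q_jq_{j+1}}\le\Big|\gamma-\frac{p_j}{q_j}\Big|\le\frac1{q_jq_{j+1}} .
\end{equation}
The case $j=1$ of the sum also shows that $1/3\le\gamma\le1/2$, so $w$ is a word.

For $0\le j\le2\Delta$, define
\[
\eps_j:=\frac{hq}{4q_jq_{j+1}} .
\]
For $1\le j\le2\Delta$, the recurrence for $q_{j+1}$ gives
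\begin{equation}\label{eq:eps}
\eps_j\le\frac{\eps_{j-1}}3,\qquad
\eps_{j-1}\cdot\frac{q_{j+1}}2\ge\frac{\lambda hq}8,\qquad
\eps_{j-1}\ge\eps_{2\Delta-1}\ge\frac{\lambda h}4 .
\end{equation}

\begin{lemma}\label{lem:imbalance}
If $0\le j\le2\Delta$ and $1\le|S|\le q_{j+1}/2$, then $\relrk_S(f)\le2^{-\eps_j|S|}$ for every
polynomial $f$.
\end{lemma}

\begin{proof}
Put $m=|S|$. By Lemma~\ref{lem:relrk}(c) it suffices to show that
$\|m\gamma\|\ge m/(2q_jq_{j+1})$. By~\eqref{eq:approx}, the distance between $m\gamma$ and
$mp_j/q_j$ is at least $m/(2q_jq_{j+1})$ and at most $1/(2q_j)\le1/2$. If $q_j$ divides $m$, then
$mp_j/q_j$ is an integer, and this distance equals $\|m\gamma\|$. Otherwise
$\|mp_j/q_j\|\ge1/q_j$, and so $\|m\gamma\|\ge1/(2q_j)\ge m/(q_jq_{j+1})$.
\end{proof}

\paragraph{Expanding a product gate.}
Let $\cA$ be the quotient of the polynomial ring by the ideal generated by all products $xx'$ of
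two variables, equal or not, from the same block. The image of a polynomial $f$ in $\cA$ is
$\sum_Sf_S$, so the components $f_S$ and their relative ranks are defined for $f\in\cA$. In
$\cA$ we have $f_Sg_T=0$ whenever $S\cap T\ne\emptyset$. All partitions below have nonempty
parts.

\begin{lemma}\label{lem:cumulant}
For each $f\in\cA$ with $f_\emptyset=1$ there is a unique $\kappa(f)\in\cA$ with zero constant
term such that
\[
f=\prod_{\emptyset\ne S\subseteq\cB}\big(1+\kappa(f)_S\big).
\]
Each $\kappa(f)_S$ is an integer linear combination of the products $\prod_{R\in\pi}f_R$, where
$\pi$ ranges over the partitions of $S$. Moreover, $\kappa(fg)=\kappa(f)+\kappa(g)$ whenever
$f_\emptyset=g_\emptyset=1$.
\end{lemma}

\begin{proof}
Comparing components, the defining equation says that $f_S=\sum_\pi\prod_{R\in\pi}\kappa(f)_R$
for each nonempty $S$, where $\pi$ ranges over the partitions of $S$. The partition with one part
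contributes $\kappa(f)_S$, and the other partitions involve only smaller sets. By induction on
$|S|$, these equations have a unique solution, and it has the stated form. The last claim follows
from uniqueness, because $(1+\kappa(f)_S)(1+\kappa(g)_S)=1+\kappa(f)_S+\kappa(g)_S$ in $\cA$.
\end{proof}

\paragraph{The induction on depth.}
Call $f\in\cA$ \emph{$j$-small} if $\relrk_S(f)\le2^{-\eps_j|S|}$ for every nonempty
$S\subseteq\cB$. By~\eqref{eq:eps}, a $(j-1)$-small element is also $j$-small.

\begin{lemma}\label{lem:step}
Assume~\eqref{eq:hyp}, and let $1\le j\le2\Delta$ and $f\in\cA$. Suppose that for each nonempty
$S$, the component $f_S$ is a linear combination of at most $s\,q^{|S|}$ products
$\prod_i(g_i)_{S_i}$, in each of which the $S_i$ partition $S$ and all the $g_i$ are
$(j-1)$-small. Then $f$ is $j$-small, and
\[
\relrk_S(f)\le2^{-\eps_{j-1}|S|/2}\qquad\text{whenever }|S|>q_{j+1}/2 .
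\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:relrk}(a) and (b), $\relrk_S(f)\le s\,q^{|S|}\,2^{-\eps_{j-1}|S|}$. Suppose
that $|S|>q_{j+1}/2$. Then~\eqref{eq:hyp} and~\eqref{eq:eps} give
\[
\log s\le\frac{\lambda hq}{32}\le\frac{\eps_{j-1}|S|}4,\qquad\qquad
\log q\le\frac{\lambda h}{16}\le\frac{\eps_{j-1}}4 .
\]
Hence $\relrk_S(f)\le2^{-\eps_{j-1}|S|/2}\le2^{-\eps_j|S|}$. Smaller sets $S$ are covered by
Lemma~\ref{lem:imbalance}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rank-upper}]
We show by induction on $\delta\le\Delta$ that every gate of product-depth at most $\delta$
computes a $2\delta$-small element of $\cA$. A gate of product-depth $0$ computes an affine
polynomial. Its components with $|S|\ge2$ vanish, and those with $|S|=1=q_1/2$ are covered by
Lemma~\ref{lem:imbalance}.

Let $\delta\ge1$, and let $f$ be computed by a gate of product-depth at most $\delta$. Then $f$
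is a linear combination of at most $s$ inputs and product gates, each of product-depth at most
$\delta$. We treat an input as a product with one factor. Consider one such product $P$. Its
factors are $(2\delta-2)$-small by the induction hypothesis. Write
\[
P=c\cdot g_1\cdots g_r\cdot Q ,
\]
where $c$ is a scalar, $g_1,\dots,g_r$ are the factors with zero constant term, and $Q$ is the
product of the other factors, each scaled to have constant term $1$.

By Lemma~\ref{lem:cumulant}, $\kappa(Q)$ is the sum of the values of $\kappa$ on these scaled
factors. At most $s$ of the factors are distinct, and a set $S$ has at most $q^{|S|}$ partitions.
So $\kappa(Q)$ satisfies the hypothesis of Lemma~\ref{lem:step} with $j=2\delta-1$, and is
therefore $(2\delta-1)$-small.

Expanding $Q=\prod_R(1+\kappa(Q)_R)$, we obtain for nonempty $S$
\[
P_S=c\sum\ \prod_{i=1}^r(g_i)_{S_i}\prod_{R\in\pi}\kappa(Q)_R .
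\]
The sum ranges over disjoint nonempty sets $S_1,\dots,S_r\subseteq S$ and partitions $\pi$ of the
rest of $S$. Number the parts of $\pi$ from $r+1$ onwards, in any order. A term is then
determined by the map that sends each element of $S$ to the number of its part, so there are at
most $|S|^{|S|}\le q^{|S|}$ terms. The $g_i$ and $\kappa(Q)$ are all $(2\delta-1)$-small. Summing
over the at most $s$ products $P$, we see that $f$ satisfies the hypothesis of
Lemma~\ref{lem:step} with $j=2\delta$. This completes the induction.

Apply the last step to the output $g$, with $\delta=\Delta$. The second conclusion of
Lemma~\ref{lem:step} and~\eqref{eq:eps} give
\begin{equation}\label{eq:large}
\relrk_S(g)\le2^{-\lambda h|S|/8}\qquad\text{whenever }|S|>q/2 .
\end{equation}

We now use multilinearity. A monomial that contains two distinct variables of one block vanishes
at every unary point. Every other monomial of the multilinear polynomial $g$ is set-multilinear
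over some $S$. Hence
\[
E_w(g)=\sum_{S\subseteq\cB}E_w(g_S).
\]
The matrix $E_w(g_S)$ is obtained from $M_S(g)$ by repeating rows and columns, so its rank is
$\relrk_S(g)\,2^{\ell(S)/2}$. We have $\ell(S)\le2H-v(q-|S|)$ and $v\ge hq/3\ge2\lambda h/3$.
Therefore
\[
\rank E_w(g_S)\le\relrk_S(g)\cdot2^{\,H-\lambda h(q-|S|)/3}.
\]
This is at most $2^{H-\lambda hq/8}$. For $|S|>q/2$ this follows from~\eqref{eq:large}, and for
$|S|\le q/2$ it follows from $\relrk_S(g)\le1$. Summing over the $2^q$ sets $S$ proves the lemma.
\end{proof}

\subsection{Lower Bound for Constant-Depth Refutations}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $\mu=\mu_\Delta\le1/2$ and $k=\lfloor\log n\rfloor$, and put
\[
Z:=\frac k{t\log(2k)},\qquad\lambda:=\Big\lfloor\tfrac14(Z/2)^\mu\Big\rfloor .
\]
Since $k\ge\frac12\log n$ and $\log(2k)\le2\log\log n$, we have $(Z/2)^\mu\ge8^{-\mu}L\ge L/3$.
As $L\ge1000$, this gives $\lambda\ge L/13>64$.

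Take $p,q$ from Lemma~\ref{lem:rank-upper} for these $\Delta$ and $\lambda$. Then $q\le Z$, that
is,
\begin{equation}\label{eq:budget}
tq\log(2k)\le k .
\end{equation}
Put $h=\lfloor k/q\rfloor$ and $w=(p,q,h)$, so that $w\in\cW_n$. We have $hq\ge k/2$. Hence
$h\ge\frac12\log(2k)$ by~\eqref{eq:budget}, and so $\lambda h\ge16\log q$.

Suppose that $\Phi_n$ has a refutation as in the theorem, of size $s\le2^{\lambda k/64}$.
Then~\eqref{eq:hyp} holds. Set $\xi_w=1$, and set the other selectors and the variables of the
other formulas $\Phi_{w'}$ to $0$. The clauses $\neg\xi_w\vee D$ become the clauses of $\Phi_w$.
All other clauses, and the Boolean axioms of the assigned variables, become the zero polynomial,
and we set their placeholders to $0$. This gives a multilinear refutation of $\Phi_w$ with no
larger size, product-depth or axiom-degree.

Apply Lemma~\ref{lem:functional} to it, with $\Omega$ the set of the $W\le(2k)^q$ witness
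clauses, and let $G$ be as in~\eqref{eq:G}. We claim that
\[
E_w(G)=A_\phi\qquad\text{for}\quad\phi=\prod_{K\in\cK}(1-\theta_K).
\]
If $a$ and $b$ differ on every segment, then $e(a,b)$ satisfies all short clauses by (U1), so
$G(e(a,b))=1$. If they agree on some segment, then $e(a,b)$ satisfies all witness clauses by
(U2). Since every $T_i$ is nonempty, we then have $G(e(a,b))=0$. This proves the claim. The top
coefficient of $\phi$ is $\pm1$, so Lemma~\ref{lem:rank-lower} gives $\rank E_w(G)\ge2^{H-q}$.

By (U2), the value of $f_{D_\omega}$ at $e(a,b)$ is the product of a $0$-$1$ function of $a$ and
a $0$-$1$ function of $b$. So the evaluation matrix of $g_i\prod_{D\in T_i}f_D$ is obtained from
$E_w(g_i)$ by replacing some rows and columns with zeros. This does not increase the rank.
Lemma~\ref{lem:rank-upper} now yields
\[
2^{H-q}\le\rank E_w(G)\le(2W)^t\cdot2^{\,H+q-\lambda hq/8}.
\]
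Taking logarithms and using~\eqref{eq:budget}, which also implies $q,t\le k$, we get
\[
\frac{\lambda k}{16}\le\frac{\lambda hq}8\le2q+t+tq\log(2k)\le4k .
\]
This contradicts $\lambda>64$. Hence $s>2^{\lambda k/64}\ge n^{\lambda/128}\ge n^{L/2000}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ss}]
Let $C$ be a refutation of $f$ of size $s$. Setting the placeholder of $f$ to $1$ and the other
placeholders to $0$ gives a multilinear polynomial $g$ with $gf=1$ on the Boolean cube. If $f$ is
the polynomial in~\eqref{eq:GHT}, rename $z_{ijij}$ as $z_{ij}$ for $i<j$, and set the other
$z$-variables to $0$. On the cube this turns $f$ into $\sum_{i<j}z_{ij}x_ix_j-\beta$, and $g$
remains multilinear. So it suffices to treat the latter polynomial.

Put $k=\lfloor\frac12\log n\rfloor$ and $\lambda=\lfloor\frac14(k/2)^{\mu_\Delta}\rfloor$. We
have $1/\mu_\Delta\le3^\Delta\le(\log\log n)^{0.8}$, and hence
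$\log\lambda=\Omega((\log\log n)^{0.2})$. For large $n$ this gives $\lambda\ge16\log k>16$, and
also $\lambda=\Omega((\log n)^{\mu_\Delta})$. Take $p,q$ from Lemma~\ref{lem:rank-upper}, so that
$q\le k$. Put $h=\lfloor k/q\rfloor$ and $w=(p,q,h)$. Then $\lambda h\ge16\log q$ and
$hq\ge k/2$.

The word $w$ has at most $k2^k\le n$ variables. Identify them with some of the $x_i$, and set the
remaining $x_i$ to $0$. Set $z_{ij}=1$ if $\neg x_i\vee\neg x_j$ is a conflict clause of
$\Phi_w$, and $z_{ij}=0$ otherwise. Let $g'$ be the resulting restriction of $g$. By (U1),
\[
E_w(g')=A_\phi\qquad\text{for}\quad\phi=\Big(\sum_{K\in\cK}\theta_K-\beta\Big)^{-1}.
\]
With $m=|\cK|$, the top coefficient of $\phi$ is
\[
\sum_{j=0}^m(-1)^{m-j}\binom mj\frac1{j-\beta}=\frac{(-1)^m\,m!}{\prod_{j=0}^m(j-\beta)}\ne0 .
\]
If $\log s\le\lambda hq/32$, then Lemmas~\ref{lem:rank-lower} and~\ref{lem:rank-upper} give
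$H-q\le H+q-\lambda hq/8$. This means $\lambda h\le16$, a contradiction. Hence
$\log s>\lambda k/64$, as required.
\end{proof}

%=====================================================================
\section{The Upper Bounds}
%=====================================================================

\begin{theorem}\label{thm:upper}
The formulas $\Phi_n$ have resolution refutations of size $n^{O(1)}$. Over every field they also
have IPS refutations of size $n^{O(1)}$ and product-depth $2$ that compute a polynomial
$\sum_Dg_D(\vx)\,y_D$, where every $g_D$ has individual degree at most $2$.
\end{theorem}

\begin{proof}
Fix $w\in\cW_n$, and write $\cI=\{I_1,\dots,I_p\}$. Let $V_i$ consist of the variables of the
block $I_i$ and of the blocks $J\in\cJ$ that meet $I_i$. Since $v\le u\le2v$, each $V_i$ is a
union of at most four blocks, and each variable lies in at most two of the $V_i$. In particular
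$|V_i|\le4n$.

Let $\Omega_i$ be the set of restrictions of witnesses to $I_i$. Witnesses $\omega$ correspond
bijectively to tuples $(\omega_1,\dots,\omega_p)\in\Omega_1\times\dots\times\Omega_p$, and
$D_\omega=D_{\omega_1}\vee\dots\vee D_{\omega_p}$. Let $\Psi_i$ consist of the short clauses on
$V_i$ and the clauses $D_\eta$ for $\eta\in\Omega_i$. The proof of Lemma~\ref{lem:unsat}, applied
to the segments inside $I_i$, shows that $\Psi_i$ is unsatisfiable.

Consider the decision tree that queries the variables of $V_i$ in a fixed order and stops as soon
as a short clause is falsified. Label each leaf by a clause of $\Psi_i$ that is falsified there.
A path is determined by the variables on it that receive the value $1$. By the block clauses
there are at most five of these, so the tree has at most $(4n+1)^5$ leaves.

\smallskip\noindent\emph{Resolution.}
The tree gives a resolution refutation of $\Psi_i$ of polynomial size. Adding a fixed clause $D$
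to its lines, we can derive $D$ from the short clauses and the clauses $D\vee D_\eta$,
$\eta\in\Omega_i$. (This uses weakening, which can be eliminated as usual.) Start from the
witness clauses. For $i=p,\dots,1$ in turn, derive in this way all the clauses
$D_{\omega_1}\vee\dots\vee D_{\omega_{i-1}}$. This takes at most $pn$ such derivations and ends
with the empty clause. In $\Phi_n$ the same steps derive $\neg\xi_w$ for each $w$, and we resolve
these with $\bigvee_w\xi_w$.

\smallskip\noindent\emph{IPS.}
To each leaf of the tree associate the product of the factors $x$ or $1-x$ along its path. These
products sum to $1$ as polynomials, and each is divisible by the polynomial of the clause that
labels its leaf. Grouping the leaves by label, we get
\[
1=N_i+\sum_{\eta\in\Omega_i}f_{D_\eta}R_{i,\eta},\qquad\qquad
N_i=\sum_{D\text{ short}}f_D\,N_{i,D}.
\]
The $R_{i,\eta}$ and $N_{i,D}$ have circuits of polynomial size and product-depth $1$. Each
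product $f_{D_\eta}R_{i,\eta}$ and $f_DN_{i,D}$ is a multilinear polynomial in $V_i$. Telescoping
gives
\[
1=\sum_{i=1}^p\ \sum_{D\text{ short}}f_D\,N_{i,D}\prod_{j<i}(1-N_j)
\ +\ \sum_{\omega}\ \prod_{i=1}^pf_{D_{\omega_i}}R_{i,\omega_i}.
\]
The product $\prod_if_{D_{\omega_i}}$ equals $f_{D_\omega}$ times some factors of the form $1-x$.
So every summand is a clause polynomial of $\Phi_w$ times a product of circuits of product-depth
at most $1$. Every summand has individual degree at most $2$, because each variable lies in at
most two of the $V_i$. Replacing the clause polynomials by placeholders gives a refutation of
$\Phi_w$ of the required form.

For $\Phi_n$, order $\cW_n$ and use the identity
\[
1=\prod_w(1-\xi_w)+\sum_w\xi_w\prod_{w'<w}(1-\xi_{w'}).
\]
The first term is the polynomial of the clause $\bigvee_w\xi_w$. Multiply the summand of $w$ by
the expression for $1$ just obtained for $\Phi_w$, and note that
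$\xi_wf_D=f_{\neg\xi_w\vee D}$. The factors $1-\xi_{w'}$ join the top product gates.
\end{proof}

%=====================================================================
\section{Conclusions and Open Problems}
%=====================================================================

Constant-depth multilinear IPS has hard CNF instances over every field, and the hardness can be
read off from the values of a refutation on the Boolean cube. Several questions remain.

\begin{enumerate}
\item \textbf{Bounded width}: The witness clauses are wide. Is there a family of $3$-CNFs that is
hard for the same system? The usual extension variables depend on many blocks at once, and
substituting for them destroys multilinearity.

\item \textbf{Individual degree two}: Is some CNF hard for constant-depth refutations of
individual degree two? By Theorem~\ref{thm:upper}, a different formula is needed. The same issue
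arises if negative literals are given their own variables, since eliminating these can double the
individual degree.

\item \textbf{Larger axiom-degree}: Can the bound $t=o(\log n/\log\log n)$ be raised to
$n^{\Omega(1)}$? By Remark~\ref{rem:degree}, removing it entirely would give CNF lower bounds for
all constant-depth refutations of the form~\eqref{eq:NS}, multilinear or not.

\item \textbf{Multilinear formulas}: The question in~\cite{HLT26} also covers IPS over
multilinear formulas of unbounded depth. Can a CNF force almost full rank for the random
partitions used in that setting?
\end{enumerate}

\end{document}
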